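\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\overline{\theta}}

\title{Which Signals Polarize Bayesians?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A public signal can drive two Bayesian agents apart on every issue at once. Danenberg (2025) characterizes the signals that do so for two issues, limit beliefs, and priors whose marginal distribution functions never touch. We remove all three restrictions. For any number of issues, persistent polarization is governed by additively separable scores. Conditions on pairs of issues are necessary for its strong form, as Danenberg conjectured, but they are not sufficient beyond two dimensions. We also give an exact test for an arbitrary single observation, and determine which rankings of states by likelihood are compatible with polarization at every threshold. The ranking alone decides the question whenever the lowest and highest states have different likelihoods, but not in general.
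\end{abstract}

\section{Introduction}

People who see the same evidence sometimes end up further apart, and often on several issues together. With one issue and finitely many states, Bayes' rule forbids this: Baliga, Hanany and Klibanoff (2013) prove that a common signal cannot make beliefs diverge in first-order stochastic dominance. Danenberg (2025) shows that with several issues it can make all marginal beliefs diverge, even after infinitely many observations.

Which signals have this power? Limit beliefs depend on the signal only through the \emph{identified set}, the set of states that the data cannot distinguish from the truth. Danenberg's Theorem 2 says that an identified set can polarize if and only if it passes three geometric tests, called spanning, balance and non-compensation. That theorem is restricted to two issues, to limit beliefs, and to \emph{strong} polarization, in which the priors differ at every threshold of every issue. Higher dimensions are left open, with the conjecture that pairwise versions of the tests remain necessary. Two examples show that the answer changes outside this setting.

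\begin{example}\label{ex:three}
There are three binary issues, and the agents learn that exactly one is high. On any two issues, the news allows both to be low and allows either to be high, and it passes all pairwise tests. Yet each agent's three posterior probabilities of a high value sum to one. Neither posterior can lie above the other, so polarization is impossible.
\end{example}

\begin{example}\label{ex:weak}
The state lies in $\{1,2,3\}^2$, and the agents learn that it is in $\{(1,2),(2,3),(3,1)\}$. This set fails the non-compensation test. Let agent $L$'s prior $P^L$ put mass $3/18$ on $(1,2)$, mass $1/18$ on $(2,3)$, and mass $2/18$ on every other state. Agent $H$'s prior $P^H$ exchanges the first two masses. With $Q^L,Q^H$ denoting the posteriors, the marginals, in eighteenths, are
\[
\begin{array}{lcccc}
 & Q^L & P^L & P^H & Q^H\\ \hline
\text{issue 1} & (9,3,6) & (7,5,6) & (5,7,6) & (3,9,6)\\
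\text{issue 2} & (6,9,3) & (6,7,5) & (6,5,7) & (6,3,9)
\end{array}
\]
Both rows increase in stochastic dominance. The agents polarize on both issues, although not strongly.
\end{example}

Our first contribution is a characterization of limit polarization for any number of issues, with or without the strong requirement. It is stated in terms of \emph{scores}, which are sums of increasing functions of the separate issues. An identified set can strongly polarize exactly when no nonconstant score separates it from its complement or is constant on it. When some score is constant on the set, Theorem \ref{thm:limit} identifies exactly the thresholds at which beliefs can still diverge. Proposition \ref{prop:pairwise} confirms the conjecture on pairwise tests, and shows that with three issues no test involving a bounded number of thresholds is sufficient.

Our second contribution concerns a single observation with an arbitrary likelihood function. Theorem \ref{thm:test} is an exact test that covers every likelihood and every notion of polarization defined below. Theorem \ref{thm:ordinal} turns it into conditions on the ranking of states by likelihood. If the lowest and highest states have different likelihoods, it is enough that the signal can move some prior down and some prior up at every threshold. Nothing like non-compensation is needed. When those two likelihoods are equal, cardinal values can matter. Table \ref{tab:summary} lists the explicit criteria.

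\begin{table}[ht]
\centering
\caption{Which Signals Can Polarize, in Any Dimension}\label{tab:summary}
\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Information} & \textbf{Notion} & \textbf{Necessary and sufficient condition}\\
\midrule
Identified set & Strong or strict & Neutral, no pinned cut\\
Identified set & Issue by issue & Neutral, gap-free, an unpinned cut on each issue\\
Identified set & Basic & Neutral, gap-free, some unpinned cut\\
Untied likelihood & Strict & Two-sided\\
Likelihood ranking & Strict & Two-sided, not locked\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Literature}

The definition of polarization through stochastic dominance is due to Dixit and Weibull (2007). Andreoni and Mylovanov (2012), Jern, Chang and Kemp (2014), and Acemoglu, Chernozhukov and Yildiz (2016) obtain divergence on one dimension from uncertainty about another. Beno\^it and Dubra (2019) characterize the signals that polarize one dimension of a $2\times2$ space. Freeborn (2024) studies how the beliefs of a population spread out and become correlated in Bayesian networks.

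The closest work is Danenberg (2025), whose model we adopt. We know of no characterization that goes beyond its Theorem 2. We borrow several of its ideas: testing a set with additive functions, dividing into cases according to which extreme states the set contains, giving the complement small prior mass, and concentrating a prior near an extreme state. Comparing the likelihoods of the extreme states with the expected likelihood goes back to Baliga, Hanany and Klibanoff (2013).

Our basic tool, the theorem of the alternative, is classical. Sets separated from their complements by an additive function appear as roughly weighted games in voting theory (Gvozdeva and Slinko, 2011) and, with strict separation, as additive sets in discrete tomography (Fishburn, Lagarias, Reeds and Shepp, 1991). The failure of small tests in higher dimensions is familiar in both subjects. The additional problem here is to coordinate two priors, each of which must move away from the other.

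\section{Preliminaries}

\subsection{States and Scores}

The state space is $\Theta=\Theta_1\times\dots\times\Theta_d$, where $d\ge2$ and each $\Theta_i\subset\R$ is finite with at least two elements. Its least and greatest elements, $\lo$ and $\hi$, are the \emph{extreme states}. The sets $\{\theta_i=\lo_i\}$ are the \emph{bottom faces} and the sets $\{\theta_i=\hi_i\}$ are the \emph{top faces}. A set is \emph{spanning} if it meets all of these faces.

A \emph{cut} is a pair $e=(i,t)$ with $t\in\Theta_i$ and $t<\hi_i$. It \emph{borders} $t$ and the next value of $\Theta_i$. Let $T_e(\theta)=\one\{\theta_i>t\}$, let $T$ be the vector of all $T_e$, and put $m(P)=\E_P[T]$. Every marginal of $P$ is stochastically dominated by the corresponding marginal of $P'$ if and only if $m(P)\le m(P')$. We write $\ll$ for strict inequality in every component.

A function $w$ is \emph{additive} if $w(\theta)=\sum_i w^i(\theta_i)$. It then has a unique expansion $w=w_0+\sum_e w_eT_e$, and we call $w_e$ its \emph{jump} at $e$. A \emph{score} is an additive function whose jumps are all nonnegative.

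\subsection{Polarization}

Agents $L$ and $H$ have full-support priors $P^L,P^H$. They observe a public signal realization with likelihood $\ell:\Theta\to[0,1]$, which we take to be nonconstant, and form posteriors $Q^L,Q^H$. Bayes' rule gives, for either agent,
\begin{equation}\label{eq:bayes}
\E_P[\ell]\,\big(m(Q)-m(P)\big)=\E_P\big[(\ell-\E_P[\ell])\,T\big].
\end{equation}

\begin{definition}
The priors \emph{weakly diverge} if
\begin{equation}\label{eq:chain}
m(Q^L)\le m(P^L)\le m(P^H)\le m(Q^H).
\end{equation}
Weakly diverging priors \emph{polarize} if each of the three inequalities is strict at some cut. They polarize \emph{issue by issue} if each is strict at some cut of every coordinate. They polarize \emph{strongly} if they polarize and the middle inequality is strict at every cut. They polarize \emph{strictly} if all three are strict at every cut. A likelihood \emph{can polarize}, in any of these senses, if some pair of full-support priors does.
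\end{definition}

The first two notions are the two natural readings of Danenberg's coordinatewise polarization, and the third is that paper's strong polarization. Strict polarization survives small changes in the priors and the likelihood. In particular, when constructing strictly polarizing priors we may ignore the full-support requirement and restore it by perturbation.

After infinitely many i.i.d.\ signals with finitely many realizations, beliefs converge almost surely to the prior conditioned on the identified set $\Gamma$ (Danenberg, 2025, Lemma 1). Limit polarization is therefore the case $\ell=\one_\Gamma$. Throughout, $\Gamma$ is a nonempty proper subset of $\Theta$, with complement $\Gamma^C$.

\section{Limit Polarization}

\subsection{Which Identified Sets Polarize}

\begin{definition}[Leaning and neutral]
A set $\Gamma$ \emph{leans up} if some nonconstant score $u$ has $\min_\Gamma u\ge\max_{\Gamma^C}u$. It \emph{leans down} if $\Gamma^C$ leans up. It is \emph{neutral} if it does neither.
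\end{definition}

A set that leans up is good news about $u$ under every prior, so it cannot move $L$ down. Neutrality includes Danenberg's spanning condition.

\begin{lemma}\label{lem:span}
If $\Gamma$ is neutral, then $\Gamma$ and $\Gamma^C$ are spanning. A spanning set that contains neither extreme state is neutral.
\end{lemma}

\begin{definition}[Pinned and gap-free]
A set $\Gamma$ \emph{pins} the cut $e$ if some score that is constant on $\Gamma$ has a positive jump at $e$. A value $t\in\Theta_i$ is \emph{skipped} if no state in $\Gamma$ has $\theta_i=t$. The set is \emph{gap-free} if no pinned cut borders a skipped value.
\end{definition}

A score that is constant on $\Gamma$ acts as a budget: after the news, a higher belief at one of its cuts must be paid for at another. In Example \ref{ex:three} all cuts are pinned. In Example \ref{ex:weak} only $\{\theta_1>2\}$ and $\{\theta_2>1\}$ are.

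\begin{theorem}\label{thm:limit}
Let $d\ge2$. Weakly diverging priors exist for $\Gamma$ if and only if $\Gamma$ is neutral and gap-free. For all such priors, the three inequalities in \eqref{eq:chain} are equalities at every pinned cut. The priors can be chosen so that all three are strict at every other cut. Consequently:
\begin{enumerate}
\item[(a)] $\Gamma$ can strongly polarize if and only if it is neutral and pins no cut. It can then strictly polarize.
\item[(b)] $\Gamma$ can polarize issue by issue if and only if it is neutral, gap-free, and leaves a cut of every coordinate unpinned.
\item[(c)] $\Gamma$ can polarize if and only if it is neutral, gap-free, and leaves some cut unpinned.
\end{enumerate}
\end{theorem}

Each condition can be checked by linear programming. The gap condition is not redundant: the set $\{(1,3),(3,1)\}\times\{0,1\}$ in $\{1,2,3\}^2\times\{0,1\}$ is neutral and leaves the last cut unpinned, but it cannot polarize.

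The sufficiency proof has two parts. With no pinned cut, we need distributions on $\Gamma$ and $\Gamma^C$ that satisfy three comparisons. A separation argument supplies each comparison on its own, and the extreme states let us satisfy them together. With pinned cuts, we first need a prior whose probabilities at those cuts are left exactly unchanged by the news. Its existence rests on the following consequence of the product structure, which we use again in Section \ref{sec:oneshot}.

Call $S\subseteq\Theta$ a \emph{cap} if some additive function, not necessarily increasing, is nonnegative on $S$, nonpositive off $S$, and positive somewhere.

\begin{lemma}\label{lem:cap}
A spanning cap pins no cut.
\end{lemma}

\subsection{Pairwise Conditions}

A \emph{pairwise score} is a function $T_e$, or a sum $T_e+T_f$ of two cuts on different coordinates. A set \emph{passes the pairwise tests} if no pairwise score shows it to lean or is constant on it. For $d=2$ these are Danenberg's conditions. The tests with $T_e$ say that $\Gamma$ and $\Gamma^C$ are spanning. Given this, separation by $T_e+T_f$ must occur at level $1$ and is a failure of balance. Likewise, constancy must take the form $T_e+T_f=1$ on $\Gamma$, which is compensation.

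\begin{proposition}\label{prop:pairwise}
\leavevmode
\begin{enumerate}
\item[(a)] In every dimension, a set that can strongly polarize passes the pairwise tests. For $d=2$ the converse holds.
\item[(b)] Let $d\ge3$, $n\ge1$ and $\Theta=\{0,\dots,n\}^d$. The set $\Gamma=\{\sum_i\theta_i=n\}$ cannot polarize. However, it is neutral, and every nonconstant score that is constant on it jumps at all $dn$ cuts.
\item[(c)] As $d\to\infty$, the number of subsets of $\{0,1\}^d$ that cannot strongly polarize is
\[
\Big(4d+3\tbinom d2+o(1)\Big)\,2^{2^{d-1}}.
\]
At most $2^{3\cdot2^{d-3}+O(d^2)}$ of them pass the pairwise tests.
\end{enumerate}
\end{proposition}

Part (a) confirms Danenberg's conjecture for this pairwise extension and recovers the two-dimensional theorem. By part (b), no family of tests that omits any cut from each of its scores is sufficient in general. Part (c) shows that pairwise tests nevertheless detect almost all failures when there are many binary issues. It also shows that failures are rare among the $2^{2^d}$ subsets. In the $2\times2$ space only the diagonal polarizes, whereas with many issues almost every set can polarize some pair of priors.

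\begin{remark}[Other orders]
The proof of Theorem \ref{thm:limit}(a) uses only that each $T_e$ is increasing, with $T_e(\lo)=0$ and $T_e(\hi)=1$. It therefore applies to any finite family of nonconstant increasing functions. For example, $\Gamma$ can make all means diverge strictly if and only if no nonzero linear function with nonnegative coefficients weakly separates $\Gamma$ from $\Gamma^C$ or is constant on $\Gamma$.
\end{remark}

\section{One-shot Polarization}\label{sec:oneshot}

\subsection{A Test for Every Signal}

Fix $\alpha,\beta\in(\min\ell,\max\ell)$, to be read as the probabilities that $L$ and $H$ assign to the observed realization. An \emph{$(\alpha,\beta)$-sandwich} is a triple of scores $(u,g,v)$ such that
\begin{equation}\label{eq:sandwich}
(\alpha-\ell)\,u\ \le\ g\ \le\ (\beta-\ell)\,v\qquad\text{at every state.}
\end{equation}
It is \emph{tight} if both inequalities are equalities at every state.

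\begin{theorem}\label{thm:test}
Weakly diverging priors with $\E_{P^L}[\ell]=\alpha$ and $\E_{P^H}[\ell]=\beta$ exist if and only if every $(\alpha,\beta)$-sandwich is tight. In that case the first (second, third) inequality of \eqref{eq:chain} can be strict at a cut $e$ if and only if no such sandwich has $u_e>0$ (respectively $g_e>0$, $v_e>0$). One pair of priors attains all these strict inequalities together.

In particular, $\ell$ can strictly polarize if and only if, for some $(\alpha,\beta)$, the only sandwich is $(0,0,0)$.
\end{theorem}

Theorem \ref{thm:test} is a direct application of linear programming duality, and it leaves a search over two numbers. We next show that this search can almost always be eliminated.

\subsection{Which Likelihood Rankings Polarize}

The \emph{upper contour sets} of $\ell$ are the sets $\{\ell>\alpha\}$ with $\min\ell<\alpha<\max\ell$.

\begin{definition}[Two-sided, tied and locked]
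The likelihood $\ell$ is \emph{two-sided} if some upper contour set does not lean up and some upper contour set does not lean down.

It is \emph{tied} if $\ell\ge\ell(\lo)$ on some top face and $\ell\ge\ell(\hi)$ on some bottom face. This forces $\ell(\lo)=\ell(\hi)$, and we write $c$ for the common value.

It is \emph{locked} if it is tied and there are scores $u\le v$, not both constant, such that $(\ell-c)u\ge0\ge(\ell-c)v$ at every state.
\end{definition}

All three properties depend only on how $\ell$ ranks the states, including its indifferences. Being locked is the one-shot counterpart of pinning a cut.

\begin{theorem}\label{thm:ordinal}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $\ell$ is not tied, and in particular if $\ell(\lo)\ne\ell(\hi)$, then $\ell$ can strictly polarize if and only if it is two-sided.
\item[(b)] In general, some likelihood with the same ranking as $\ell$ can strictly polarize if and only if $\ell$ is two-sided and not locked. In that case $\ell$ itself can strictly polarize, except possibly when it is tied and $\{\ell>c\}$ is a cap.
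\end{enumerate}
\end{theorem}

Two-sidedness says that some prior moves down at every cut and some prior moves up at every cut. Without a tie, one of these priors can be placed arbitrarily close to the extreme state toward which it moves, so the two are ordered correctly. With a tie, we apply Theorem \ref{thm:test} and let $\alpha=\beta$ decrease to $c$. If polarization fails, the sandwiches converge either to a lock or to a function showing that $\{\ell>c\}$ is a cap. Lemma \ref{lem:cap} and Theorem \ref{thm:limit} then handle the second case.

The exception in part (b) is real, so no criterion based on rankings alone can decide every case.

\begin{example}\label{ex:cardinal}
Let $\Theta=\{1,2,3\}\times\{0,1\}$ and $r>1$, and let $\ell$ be proportional to
\[
\begin{array}{c|ccc}
 & \theta_1=1 & \theta_1=2 & \theta_1=3\\ \hline
\theta_2=1 & 1 & r & 0\\
\theta_2=0 & 0 & r & 1
\end{array}
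\]
The ranking does not depend on $r$. Yet $\ell$ can strictly polarize if and only if $r<2$.
\end{example}

\subsubsection*{Discussion}

In the long run, news that two binary issues are perfectly opposed cannot polarize. Theorem \ref{thm:ordinal} shows that this obstruction depends on an exact tie. If a neutral set is an upper contour set of $\ell$ and $\ell(\lo)\ne\ell(\hi)$, then $\ell$ can strictly polarize, even if that set pins every cut.

For instance, list the states of $\{0,1\}^2$ as $00,01,10,11$, and take $\ell=(\frac12,1,1,0)$, $P^L=(6,1,1,2)/10$ and $P^H=(7,6,6,1)/20$. The evidence favors the two mixed states. On each issue, the probabilities of a high value under $Q^L,P^L,P^H,Q^H$ are $\frac15<\frac3{10}<\frac7{20}<\frac{12}{31}$. In the short run, then, evidence against issue alignment can also polarize.

\section{Conclusion}

On a finite product space, additive scores determine which public signals can polarize Bayesian agents. For limit beliefs the conditions are explicit in every dimension and for each notion of polarization considered here. For a single observation, the explicit conditions concern strict polarization and cover all likelihoods except certain tied caps. For those likelihoods, and for the weaker one-shot notions, Theorem \ref{thm:test} is exact but we have no closed form.

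The restriction to finite spaces matters, because our arguments use the extreme states. On the real line, let $P^L$ have a positive density that is constant on each interval $[2k,2k+2)$, and let $P^H$ be its translate by $1$. Conditioning on $\bigcup_k[2k,2k+1)$ moves $L$'s mass into the lower half of each such interval, and $H$'s mass into the upper half of each translated interval. Beliefs thus polarize even with one issue. We leave the characterization for infinite spaces open.

\appendix
\section{Proofs}

We use two standard theorems of the alternative.

\begin{lemma}[Tucker, 1956]\label{lem:tucker}
For every linear subspace $V\subseteq\R^N$ there are nonnegative $z\in V$ and $z'\in V^\perp$ with $z+z'\gg0$.
\end{lemma}

Orthogonal nonnegative vectors have disjoint supports. Hence $z$ is positive at exactly those indices where all nonnegative vectors of $V^\perp$ vanish, and its support contains that of every nonnegative vector of $V$.

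\begin{lemma}\label{lem:sep}
Let $A,B\subseteq\Theta$ be nonempty. There are distributions $a$ on $A$ and $b$ on $B$ with $m(a)\ll m(b)$ if and only if no nonconstant score has $\min_Au\ge\max_Bu$.
\end{lemma}

\begin{proof}
If $m(a)\ll m(b)$, then $\E_a[u]<\E_b[u]$ for every nonconstant score. Conversely, suppose the convex set of differences $m(b)-m(a)$ misses the open positive orthant. Separation gives a nonzero vector $(u_e)\ge0$ whose inner product with every such difference is at most $0$. Take $u=\sum_eu_eT_e$ and let $a,b$ be point masses.
\end{proof}

\subsection{Limit Polarization}

\begin{proof}[Proof of Lemma \ref{lem:span}]
If $\Gamma$ misses a top face, the indicator of that face is a score showing that $\Gamma$ leans down. If it misses a bottom face, minus the indicator shows that it leans up. The same applies to $\Gamma^C$.

Now let $\Gamma$ be spanning with $\lo,\hi\notin\Gamma$. If a score $u=\sum_iu^i$ has $\min_\Gamma u\ge\max_{\Gamma^C}u=u(\hi)$, then every state in $\Gamma$ maximizes every $u^i$. Since $\Gamma$ meets every bottom face, each $u^i$ is constant. So $\Gamma$ does not lean up, and symmetrically it does not lean down.
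\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
Let $w$ show that $S$ is a cap. Let $\theta^*$ maximize $w$, with $M=w(\theta^*)>0$, so that $\theta^*\in S$. Write $w(\theta)=M-\sum_i\phi^i(\theta_i)$, where $\phi^i\ge0$ and $\phi^i(\theta^*_i)=0$. Let $u=\sum_iu^i$ be a score that is constant on $S$.

If $\phi^i(t)<M$, then changing coordinate $i$ of $\theta^*$ to $t$ gives a state with $w>0$, which lies in $S$. Hence $u^i(t)=u^i(\theta^*_i)$.

Take any $\theta\in S$. Since $\sum_i\phi^i(\theta_i)\le M$, we have $\phi^i(\theta_i)<M$ for all but at most one $i$. So $u^i(\theta_i)=u^i(\theta_i^*)$ for all but at most one $i$, and then for every $i$ because $u(\theta)=u(\theta^*)$. As $S$ is spanning, $u^i(\lo_i)=u^i(\hi_i)$ for every $i$. Thus $u$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Parts (a)--(c) follow at once from the first three assertions, which we now prove.

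\medskip\noindent\textbf{The conditions are necessary.}
Let the priors satisfy \eqref{eq:chain}. Suppose $u$ shows that $\Gamma$ leans up. Since $P^L$ has full support and $u$ is not constant, $\E_{P^L}[u\mid\Gamma]>\E_{P^L}[u\mid\Gamma^C]$. Then $\E_{Q^L}[u]>\E_{P^L}[u]$, contradicting \eqref{eq:chain}. The same argument for $H$ excludes leaning down. So $\Gamma$ is neutral, and hence spanning.

If a score $u$ is constant on $\Gamma$, then
\[
0=\E_{Q^H}[u]-\E_{Q^L}[u]=\sum_eu_e\big(m_e(Q^H)-m_e(Q^L)\big),
\]
and every term is nonnegative. So all four beliefs agree at each pinned cut.

A skipped value $t\in\Theta_i$ is interior, since $\Gamma$ is spanning. The indicators of its two bordering cuts coincide on $\Gamma$. Moving a jump from one to the other therefore does not change a score on $\Gamma$, so if one is pinned, both are. In that case $P^L(\theta_i=t)=Q^L(\theta_i=t)=0$, contradicting full support. So $\Gamma$ is gap-free.

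\medskip\noindent\textbf{The conditions are sufficient when no cut is pinned.}
We seek distributions $a^L,a^H$ on $\Gamma$ and $b^L,b^H$ on $\Gamma^C$ with
\begin{equation}\label{eq:three}
m(a^L)\ll m(b^L),\qquad m(b^H)\ll m(a^H),\qquad m(a^L)\ll m(a^H).
\end{equation}
Lemma \ref{lem:sep} makes each comparison feasible on its own: the first two by neutrality, and the third because no cut is pinned. There are three cases.
\begin{itemize}
\item If $\lo\in\Gamma$, choose pairs satisfying the first two comparisons and replace $a^L$ by the point mass at $\lo$. Then $m(a^L)=0$, while $m(b^L)\gg0$ and $m(a^H)\gg0$.
\item If $\hi\in\Gamma$, choose the same pairs and replace $a^H$ by the point mass at $\hi$.
\item Otherwise, choose a pair satisfying the third comparison, and let $b^L$ and $b^H$ be the point masses at $\hi$ and $\lo$, respectively.
\end{itemize}
In each case \eqref{eq:three} holds. Perturb the four distributions to have full support on their respective sets, and put $P^j=(1-\varepsilon)a^j+\varepsilon b^j$ for $j=L,H$. Then $Q^j=a^j$, and polarization is strict for small $\varepsilon>0$.

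\medskip\noindent\textbf{The conditions are sufficient when some cut is pinned.}
Let $D_i$ be the set of values of coordinate $i$ that are not skipped, and let $D=\prod_iD_i$. Then $D$ contains $\Gamma$ and both extreme states. Let $s=1$ on $\Gamma$ and $s=-1$ on $\Gamma^C$.

\emph{Step 1: Balancing weights on $D$.}
We claim that an additive $w$ with $sw\ge0$ on $D$ vanishes on $D$. Suppose first that $\max_Dw>0$. Then $\Gamma$ is a spanning cap in the product space $D$. By Lemma \ref{lem:cap}, every score that is constant on $\Gamma$ is constant on $D$, and hence on $\Theta$. This contradicts the existence of a pinned cut. So $\max_Dw=0$, and $\Gamma$ lies in the set of maximizers of $w$ on $D$. That set is a product set, so it is all of $D$. This proves the claim.

By Lemma \ref{lem:tucker}, applied to the subspace $\{(sw)|_D: w\text{ additive}\}$, there is $\mu\gg0$ on $D$ with $\sum_D\mu sw=0$ for every additive $w$.

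\emph{Step 2: Extending to all states.}
Let $\pi:\Theta\to D$ round each coordinate down into $D_i$. If $T_e(\pi\theta)\ne T_e(\theta)$, then $e$ borders a skipped value. Since $\Gamma$ is gap-free, $T_e\circ\pi=T_e$ for every pinned cut.

For $\theta\in D$, let $k(\theta)$ be the number of states outside $D$ that round to $\theta$. For small $\delta>0$, define a strictly positive measure $\nu$ by $\nu=\mu+\delta sk$ on $D$ and $\nu=\delta$ off $D$. For every additive $w$,
\[
\sum_\Theta\nu sw=\delta\sum_{\theta\notin D}\big(w(\pi\theta)-w(\theta)\big).
\]
Taking $w=1$ gives $\nu(\Gamma)=\nu(\Gamma^C)$. Let $a_\delta$ and $b_\delta$ be the normalized restrictions of $\nu$ to $\Gamma$ and $\Gamma^C$. Taking $w=T_e$ shows that $\Delta_\delta=m(b_\delta)-m(a_\delta)$ is zero at pinned cuts and tends to $0$ with $\delta$. Also, $a_\delta$ tends to a distribution $a_0$ with full support on $\Gamma$.

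\emph{Step 3: Separating the agents.}
Let $V$ be the span of the differences $T(\theta)-T(\theta')$ with $\theta,\theta'\in\Gamma$. The nonnegative vectors of $V^\perp$ are the jump vectors of the scores that are constant on $\Gamma$. By Lemma \ref{lem:tucker}, there is a signed measure $\sigma$ on $\Gamma$, of total mass zero, such that $z=\sum\sigma T$ is zero at pinned cuts and positive at all others. Scale $\sigma$ so that $a_0\pm\sigma\gg0$ on $\Gamma$, and set
\[
P^L=\tfrac12(a_\delta-\sigma)+\tfrac12b_\delta,\qquad P^H=\tfrac12(a_\delta+\sigma)+\tfrac12b_\delta.
\]
For small $\delta$ these are full-support priors. The three successive differences in \eqref{eq:chain} are $\frac12(z+\Delta_\delta)$, $z$ and $\frac12(z-\Delta_\delta)$. They vanish at pinned cuts and, for small $\delta$, are positive at all other cuts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairwise}]
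By Theorem \ref{thm:limit}, a set cannot strongly polarize if and only if there is a nonconstant score $u$ for which one of the following holds:
\begin{equation}\label{eq:options}
\Gamma\setminus\{u=0\}=\{u>0\},\qquad \Gamma\setminus\{u=0\}=\{u<0\},\qquad \Gamma\setminus\{u=0\}=\emptyset.
\end{equation}

(a) Necessity is immediate. For the converse, let $d=2$ and let $u=u^1+u^2$ satisfy one of the conditions in \eqref{eq:options}, with $u^1$ nonconstant, say. Choose $\tau\in(\min u^1,\max u^1)$ that is not a value of $u^1$ or of $-u^2$, and put
\[
\hat u=\one\{u^1>\tau\}+\one\{u^2>-\tau\}-1.
\]
This is a pairwise score plus a constant. Moreover $\hat u>0$ implies $u>0$, and $\hat u<0$ implies $u<0$. So $\hat u$ satisfies the same condition, and $\Gamma$ fails a pairwise test.

(b) The score $\sum_i\theta_i$ pins every cut, so $\Gamma$ cannot polarize. The set is neutral by Lemma \ref{lem:span}. Let $u$ be a score that is constant on $\Gamma$, let $i\ne j$, and let $0\le t<n$. Compare the two states of $\Gamma$ with $(\theta_i,\theta_j)=(t+1,0)$ and $(t,1)$ that place the remaining $n-t-1$ on the same third coordinate. This gives $u_{(i,t)}=u_{(j,0)}$. Hence all jumps of $u$ are equal.

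(c) A score $u$ and one condition in \eqref{eq:options} define a family of $2^{|\{u=0\}|}$ sets. A subset of the cube of the form $\{w>0\}$, with $w$ affine, is determined by its size and the sum of its elements (Chow, 1961). There are therefore at most $(2^d+1)^{d+1}$ such subsets, and only $2^{O(d^2)}$ families.

If $u$ has $k$ nonzero jumps, it vanishes on at most a fraction $\binom{k}{\lfloor k/2\rfloor}2^{-k}$ of the cube (Erd\H{o}s, 1945). This is at most $3/8$ for $k\ge3$. For $k\le2$ the fraction is at most $1/4$, unless $u$ is a positive multiple of $\theta_i$, $\theta_i-1$ or $\theta_i+\theta_j-1$. So the families arising from all other scores contain at most $2^{3\cdot2^{d-3}+O(d^2)}$ sets in total.

The exceptional scores give $2d$, $2d$ and $3\binom d2$ distinct families, respectively. Each has size $2^{2^{d-1}}$, and its members fail a pairwise test. Any two of these families are disjoint or together prescribe membership on at least three quarters of the cube, so they share at most $2^{2^{d-2}}$ sets. Both estimates follow.
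\end{proof}

\subsection{One-shot Polarization}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $V$ be the space of tuples $(p,q,\xi,\eta,\zeta)$, with $p,q$ indexed by states and $\xi,\eta,\zeta$ by cuts, that satisfy
\begin{align*}
&\textstyle\sum p(\alpha-\ell)=0, &&\textstyle\sum(q-p)=0, &&\textstyle\sum q(\ell-\beta)=0,\\
&\xi=\textstyle\sum p(\alpha-\ell)T, &&\eta=\textstyle\sum(q-p)T, &&\zeta=\textstyle\sum q(\ell-\beta)T.
\end{align*}
By \eqref{eq:bayes}, the nonnegative elements of $V$ with $p,q\gg0$ are, up to scale, the weakly diverging pairs of priors with expected likelihoods $\alpha$ and $\beta$. The vectors $\xi,\eta,\zeta$ are positive multiples of the three differences in \eqref{eq:chain}.

Taking linear combinations of the defining equations shows that $V^\perp$ consists of the tuples
\[
\big(\,g-(\alpha-\ell)u,\ \ (\beta-\ell)v-g,\ \ (u_e)_e,\ \ (g_e)_e,\ \ (v_e)_e\,\big)
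\]
with $u,g,v$ additive. Such a tuple is nonnegative exactly when $(u,g,v)$ is a sandwich. Lemma \ref{lem:tucker} now gives every assertion but the last.

For the last, strict polarization at $(\alpha,\beta)$ is possible if and only if every sandwich is tight and consists of constants. Since $\ell$ is not constant, the only tight triple of constants is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinal}]
Say that a prior \emph{falls} if $m(Q)\ll m(P)$ and \emph{rises} if $m(Q)\gg m(P)$. Reversing the order of every coordinate exchanges these two properties.

\medskip\emph{Step 1: A falling and a rising prior exist if and only if $\ell$ is two-sided.}
Let $P$ be a falling full-support prior, and let $\alpha=\E_P[\ell]$. The positive and negative parts of $P\cdot(\ell-\alpha)$ have equal mass. Normalize them to distributions $a$ and $b$. By \eqref{eq:bayes}, $m(a)\ll m(b)$, so $\{\ell>\alpha\}$ does not lean up by Lemma \ref{lem:sep}.

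Conversely, suppose $\{\ell>\alpha\}$ does not lean up. We may increase $\alpha$ slightly so that it is not a value of $\ell$. Choose $a$ and $b$ with full support on this set and its complement, such that $m(a)\ll m(b)$. Let $P$ be proportional to $(a+b)/|\ell-\alpha|$. Then $\E_P[\ell]=\alpha$, and $P$ falls by \eqref{eq:bayes}. The argument for rising priors is symmetric.

Two-sidedness is thus necessary for strict polarization. We assume it from now on.

\medskip\emph{Step 2: Untied likelihoods.}
By symmetry, assume that every top face contains a state with $\ell<\ell(\lo)$. Let $R$ be uniform on a set of such states that meets every top face. Then $\E_R[(\ell-\ell(\lo))T]\ll0$. Let $P^L$ put mass $1-\varepsilon$ on $\lo$ and distribute mass $\varepsilon$ according to $R$. Since $T(\lo)=0$, the right side of \eqref{eq:bayes} equals
\[
\varepsilon\,\E_R[(\ell-\ell(\lo))T]+O(\varepsilon^2).
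\]
So $P^L$ falls for small $\varepsilon$, and $m(P^L)\to0$. Any rising full-support prior $P^H$ has $m(P^H)\gg0$, so the pair polarizes strictly for small $\varepsilon$. This proves (a), and it proves (b) for untied likelihoods.

\medskip\emph{Step 3: Locked likelihoods.}
Now let $\ell$ be tied, and put $h=\ell-c$ and $S=\{h>0\}$. Suppose a full-support prior falls, and let $\alpha$ be its expected likelihood. Its conditional expected likelihood is below $\alpha$ on every top face and above $\alpha$ on every bottom face. Since $\ell\ge c$ on some top face, $\alpha>c$. Hence $S$ meets every bottom face. Similarly, a rising prior has expected likelihood $\beta>c$, and $S$ meets every top face. Thus $S$ is spanning.

Suppose $(u,v)$ is a lock and the priors polarize strictly. Then
\[
0\le\E_{P^L}[hu]\le(\alpha-c)\,\E_{P^L}[u],\qquad 0\ge\E_{P^H}[hv]\ge(\beta-c)\,\E_{P^H}[v].
\]
In each chain the second inequality is strict if the score is nonconstant. Hence $\E_{P^L}[u]>\E_{P^H}[v]$. But $m(P^L)\le m(P^H)$ and $u\le v$ give the opposite weak inequality. So a locked likelihood cannot strictly polarize. Being two-sided and being locked depend only on the ranking, so this proves necessity in (b).

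\medskip\emph{Step 4: Tied likelihoods that are not locked.}
Suppose $\ell$ is tied, is not locked, and cannot strictly polarize. For each small $\varepsilon>0$, Theorem \ref{thm:test} with $\alpha=\beta=c+\varepsilon$ gives a nonzero triple of scores with
\[
(\varepsilon-h)u\le g\le(\varepsilon-h)v.
\]
On $\{h=0\}$ this implies $u\le v$. Since $h$ vanishes at both extreme states and $g$ is increasing, it also implies $\varepsilon u(\lo)\le g\le\varepsilon v(\hi)$ everywhere. In particular $(u,v)\ne(0,0)$. Normalize so that $\max(\|u\|_\infty,\|v\|_\infty)=1$, which gives $|g|\le\varepsilon$.

Along a subsequence with $\varepsilon\to0$, we obtain scores $(u,v)\ne(0,0)$ such that
\[
hu\ge0\ge hv\ \text{ on }\Theta,\qquad u\le v\ \text{ on }\{h=0\}.
\]
They are not both constant, because $u\ge0\ge v$ on $S$ and $u(\lo)\le v(\lo)$ would then force both to vanish. The additive function $w=u-v$ is nonnegative on $S$ and nonpositive off $S$. Since $\ell$ is not locked, $w$ is positive somewhere. Hence $S$ is a cap, which proves the last sentence of (b).

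Finally, $S$ is spanning and contains neither extreme state. It is neutral by Lemma \ref{lem:span} and pins no cut by Lemma \ref{lem:cap}. By Theorem \ref{thm:limit}, $\one_S$ can strictly polarize. So can $(1-\varepsilon)\one_S+\varepsilon\ell$ for small $\varepsilon>0$, and this likelihood has the same ranking as $\ell$.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex:cardinal}]
Rescaling $\ell$ does not change posteriors, so we use the displayed values and apply Theorem \ref{thm:test}.

\emph{Case $r\ge2$.} The reflection $\theta\mapsto(4-\theta_1,1-\theta_2)$ preserves $\ell$ and exchanges the roles of the agents. It therefore suffices to find a nonzero sandwich whenever $\alpha\ge\beta$. If $\alpha\ge1$, take $(-\one\{\theta_1=1\},0,0)$. Otherwise put $\kappa=1-\alpha$ and $\lambda=\kappa/(1-\beta)\le1$, and take
\[
\begin{array}{c|cccccc}
 & (1,0) & (2,0) & (3,0) & (1,1) & (2,1) & (3,1)\\ \hline
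u & -1/\alpha & 1 & 1 & -1 & 1/\alpha & 1/\alpha\\
g & -1 & -1 & -\kappa & \kappa & \kappa & 1\\
v & -1/\beta & -1/\beta & \lambda & -\lambda & -\lambda & 1/\beta
\end{array}
\]
These are scores, and \eqref{eq:sandwich} holds with equality at the four corners. At $(2,0)$ it reads $\alpha-r\le-1\le(r-\beta)/\beta$. At $(2,1)$ it reads $(\alpha-r)/\alpha\le\kappa\le(r-\beta)\lambda$. Both are true.

\emph{Case $r<2$.} Let $\beta=1/2$ and $\alpha<1$, and let $(u,g,v)$ be a sandwich. For additive $w$, put $\Sigma w=w(1,0)+w(3,1)=w(1,1)+w(3,0)$. Adding \eqref{eq:sandwich} over opposite corners gives
\[
\max\{\alpha\Sigma u,(\alpha-1)\Sigma u\}\le\Sigma g\le\min\{\beta\Sigma v,(\beta-1)\Sigma v\}.
\]
The left side is nonnegative and the right side nonpositive. Hence $\Sigma u=\Sigma g=\Sigma v=0$, and \eqref{eq:sandwich} holds with equality at all four corners.

Put $\gamma=g(3,1)=-g(1,0)\ge0$ and $\kappa=g(1,1)=-g(3,0)$. The inequality $u(1,0)\le u(1,1)$ gives $\kappa\le\gamma(1-\alpha)/\alpha$. The inequalities $u(2,0)\le u(3,0)$ and $v(2,1)\ge v(1,1)$, together with \eqref{eq:sandwich}, give
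\[
\gamma+\kappa=g(2,1)-g(2,0)\le\kappa\,\frac{r-\beta}{1-\beta}+\kappa\,\frac{r-\alpha}{1-\alpha}.
\]
Therefore
\[
\gamma\le\gamma\cdot\frac{1-\alpha}{\alpha}\left(\frac{r-\beta}{1-\beta}+\frac{r-\alpha}{1-\alpha}-1\right).
\]
As $\alpha\to1$, the factor multiplying $\gamma$ tends to $r-1<1$. So for $\alpha$ close to $1$ we must have $\gamma=0$. Then $u$, $g$ and $v$ vanish at both extreme states, and hence everywhere. The only sandwich is zero, so $\ell$ can strictly polarize.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small
\item Acemoglu, D., V. Chernozhukov and M. Yildiz (2016). Fragility of asymptotic agreement under Bayesian learning. \emph{Theoretical Economics} 11.
\item Andreoni, J. and T. Mylovanov (2012). Diverging opinions. \emph{American Economic Journal: Microeconomics} 4.
\item Baliga, S., E. Hanany and P. Klibanoff (2013). Polarization and ambiguity. \emph{American Economic Review} 103.
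\item Beno\^it, J.-P. and J. Dubra (2019). Apparent bias: What does attitude polarization show? \emph{International Economic Review} 60.
\item Chow, C. K. (1961). On the characterization of threshold functions. \emph{Proceedings of the Symposium on Switching Circuit Theory and Logical Design}.
\item Danenberg, T. (2025). Bayesian polarization. arXiv:2509.02513.
\item Dixit, A. K. and J. W. Weibull (2007). Political polarization. \emph{Proceedings of the National Academy of Sciences} 104.
\item Erd\H{o}s, P. (1945). On a lemma of Littlewood and Offord. \emph{Bulletin of the American Mathematical Society} 51.
\item Fishburn, P. C., J. C. Lagarias, J. A. Reeds and L. A. Shepp (1991). Sets uniquely determined by projections on axes II: Discrete case. \emph{Discrete Mathematics} 91.
\item Freeborn, D. P. W. (2024). Rational factionalization for agents with probabilistically related beliefs. \emph{Synthese} 203.
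\item Gvozdeva, T. and A. Slinko (2011). Weighted and roughly weighted simple games. \emph{Mathematical Social Sciences} 61. arXiv:0912.5364.
\item Jern, A., K. K. Chang and C. Kemp (2014). Belief polarization is not always irrational. \emph{Psychological Review} 121.
\item Tucker, A. W. (1956). Dual systems of homogeneous linear relations. In H. W. Kuhn and A. W. Tucker (eds.), \emph{Linear Inequalities and Related Systems}. Princeton University Press.
\end{list}

\end{document}
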